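\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GW}{\mathrm{GW}}

\begin{document}
\title[Gromov width of graph associahedra]{A short proof of the Gromov width formula for graph associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Choi and Hwang for the Gromov width of the symplectic toric manifold associated with a simple graph.
One extremal choice of a set of vertices yields both the lower and the upper bound.
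\end{abstract}

\maketitle

\section{Introduction}

A closed symplectic toric manifold is determined by the image of its moment map, and the polytopes which occur as such images are the \emph{Delzant polytopes}~\cite{Delzant}.
Graphs are a rich source of examples.
Let $G$ be a simple graph on the vertex set $V=\{1,\dots,n+1\}$, and call a nonempty subset $I\subset V$ \emph{connected} if it induces a connected subgraph.
Write $\Delta_I\subset\R^{n+1}$ for the simplex whose vertices are the coordinate vectors $e_i$ with $i\in I$.
The Minkowski sum
\begin{equation}\label{eq:sum}
    P_G:=\sum_{I\text{ connected}}\Delta_I
\end{equation}
is the \emph{graph associahedron} of~$G$; see \cite{CD,FS,Postnikov}.
It is a Delzant polytope in its affine span, with the lattice induced from $\Z^{n+1}$ \cite[Proposition~7.10]{Postnikov}.
We denote its symplectic toric manifold by $(M_G,\omega_G)$.

The \emph{Gromov width} $w(M,\omega)$ of a symplectic manifold is the supremum of the numbers $\pi r^2$ for which the standard ball of radius~$r$ and of the same dimension as~$M$ admits a symplectic embedding into~$M$.
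Choi and Hwang computed it for all graph associahedra.

\begin{theorem}[Choi--Hwang \cite{CH}]\label{thm:main}
Let $G$ be a simple graph, and let $k_i$ be the number of connected subsets of~$V$ which contain the vertex~$i$. Then
\begin{equation}\label{eq:main}
    w(M_G,\omega_G)=\min\{k_i\mid i\in V,\ k_i>1\}-1.
\end{equation}
If $G$ has no edges, then $M_G$ is a point and both sides are read as zero.
\end{theorem}

The upper bound in~\cite{CH} comes from the Seidel representation in quantum cohomology, through the work of McDuff and Tolman~\cite{MT} and a description of the edges of~$P_G$.
The lower bound comes from a diamond inscribed in~$P_G$, and takes three combinatorial lemmas.
More general results have appeared since.
Bonala and Cupit-Foutou~\cite{BCF} bounded the Gromov width of every toric manifold by the lattice width of its polytope, using minimal rational curves and an argument of Koll\'ar~\cite{Kollar} and Ruan~\cite{Ruan}.
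Ito~\cite{Ito26} proved that this bound is attained for all Delzant generalized permutohedra.
His lower bound combines submodular functions, his estimate of Seshadri constants~\cite{Ito14}, and the comparison of Seshadri constants with Gromov widths due to McDuff and Polterovich~\cite{MP}.
His formula is a minimum over sets of vertices, so one more combinatorial step is needed to reach~\eqref{eq:main}.

In this paper, we prove Theorem~\ref{thm:main} without the Seidel representation, minimal rational curves or Seshadri constants.
For $S\subset V$, let $b(S)$ be the number of connected subsets of~$S$.
Assuming that $G$ is connected, we choose a proper subset $W\subset V$ which maximizes
\[
    \frac{b(W)-1}{|W|-1}.
\]
A few lines show that $W$ is connected and omits exactly one vertex~$v$ (Lemma~\ref{lem:extremal}), and this is all the graph theory we need.
The maximality of~$W$ places a diamond of size $k_v-1$ in~$P_G$.
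The connectedness of~$W$ gives a holomorphic map $M_G\to\PP^{n-1}$ whose general fiber is a sphere of area $k_v-1$, and that fiber is the only curve in its class through any of its points.

The diamond is the one found in~\cite{CH}, and the ratio above occurs there as well.
What is new is to obtain the vertex~$v$ by maximizing the ratio, instead of starting from a vertex with the smallest~$k_v$.
This replaces the case analysis, the induction and the monotonicity argument in \cite[Lemmas~3.3--3.5]{CH}.
Counting the fibers of a fibration is the idea of Gromov's proof of the non-squeezing theorem~\cite{Gromov}.
The resulting inequality is a special case of~\cite{BCF}, and we prove it directly.
Like the earlier proofs, ours relies on Gromov's bound for the width in terms of Gromov--Witten invariants.

\section{Bounds for the Gromov width}\label{sec:bounds}

We quote one standard criterion for each bound, and then check the second criterion for fibrations by spheres.
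Let $M_P$ be the symplectic toric manifold of an $n$-dimensional Delzant polytope $P\subset\R^n$, with moment map $\mu\colon M_P\to P$.
Our normalization is that an interval of length~$\ell$ gives a sphere of area~$\ell$.
Recall that $M_P$ is the smooth projective toric variety of the normal fan of~$P$, that its symplectic form is K\"ahler, and that the toric divisors are the preimages of the facets under~$\mu$.

\subsection{Lower bound}
A \emph{diamond of size~$\rho$} is the convex hull of $n$ segments which have a common point and are translates of $[0,\rho\eta_1],\dots,[0,\rho\eta_n]$ for some basis $\eta_1,\dots,\eta_n$ of the lattice~$\Z^n$.
The following is proved by an elementary explicit embedding.

\begin{proposition}[{\cite[Section~4.2]{LMS}, \cite[Proposition~5]{MaPa}, \cite[Proposition~3.3]{HLS}}]\label{prop:diamond}
A diamond of size~$\rho$ in~$P$ forces $w(M_P)\geq\rho$.
\end{proposition}

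\subsection{Upper bound}
For a closed symplectic manifold $(M,\omega)$ and a class $A\in H_2(M,\Z)$, let $\GW_A([pt])$ be the genus zero Gromov--Witten invariant with one marked point, constrained to map to a given point of~$M$; see \cite{FO,LT,MS}.

\begin{theorem}[{Gromov \cite{Gromov}; see \cite[Section~4]{HLS}}]\label{thm:Gromov}
If $A\neq0$ and $\GW_A([pt])\neq0$, then $w(M,\omega)\leq\omega(A)$.
\end{theorem}

The only other fact we use about this invariant is that it is an actual count when the moduli space is cut out transversally.
Precisely, suppose that $M$ is K\"ahler and $c_1(A)=2$.
Suppose also that the only genus zero stable holomorphic map of class~$A$, with one marked point sent to $p\in M$, is the inclusion of a smooth rational curve~$R$, and that
\begin{equation}\label{eq:regular}
    H^1\bigl(R,TM|_R\otimes\cO(-p)\bigr)=0.
\end{equation}
Then $\GW_A([pt])=1$.
Condition~\eqref{eq:regular} is the surjectivity of the linearized Cauchy--Riemann operator with the point constraint; compare \cite[Chapter~3]{MS}.

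\begin{lemma}\label{lem:fiber}
Let $\varphi\colon M\to Y$ be a holomorphic map of closed K\"ahler manifolds.
If the fiber~$R$ over some regular value is isomorphic to~$\PP^1$, then $w(M,\omega)\leq\omega(R)$.
\end{lemma}

\begin{proof}
Fix $p\in R$, and let $f$ be a genus zero stable map of class $A=[R]$ with one marked point sent to~$p$.
Since $\varphi_*A=0$, the holomorphic map $\varphi\circ f$ has area zero and is constant.
Hence $f$ takes values in~$R$, and its degree over~$R$ is one because its area is $\omega(R)$.
So one component maps isomorphically onto~$R$ and any others are constant.
If there were others, the tree of components would have a constant leaf with at most two special points, contradicting stability.
Thus $f$ is the inclusion of~$R$.

The normal bundle of a regular fiber is trivial, so $TM|_R$ is an extension of a trivial bundle by $TR=\cO(2)$.
This gives $c_1(A)=2$, and it gives~\eqref{eq:regular} because $H^1(\PP^1,\cO(1))=H^1(\PP^1,\cO(-1))=0$.
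Therefore $\GW_A([pt])=1$, and Theorem~\ref{thm:Gromov} applies.
\end{proof}

In the toric case, such a map is supplied by a Minkowski summand of codimension one.

\begin{proposition}\label{prop:summand}
Let $u$ be a primitive integral linear function on~$\R^n$.
Suppose that $P$ has a Minkowski summand~$Q$ which is an $(n-1)$-dimensional Delzant polytope in a level set of~$u$.
Then
\[
    w(M_P)\leq\max_Pu-\min_Pu.
\]
\end{proposition}

\begin{proof}
Let $N$ be the lattice dual to~$\Z^n$.
The normal fan~$\Sigma$ of~$P$ lies in~$N_\R$, and that of~$Q$ lies in $N_\R/\R u$.
As $Q$ is a summand of~$P$, the fan~$\Sigma$ refines the preimage of the normal fan of~$Q$.
So the projection $N\to N/\Z u$ defines a toric morphism $\varphi\colon M_P\to M_Q$ (see \cite[Sections~3.3 and~6.2]{CLS}).

In particular, the line $\R u$ is a union of cones of~$\Sigma$, namely the origin and the two rays through~$\pm u$.
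These are exactly the cones which project to zero.
Hence the preimage of the dense torus $T\subset M_Q$ is $\PP^1\times T$, and on it $\varphi$ is the second projection.

Let $R$ be the fiber over a point of~$T$.
The circle generated by~$u$ acts on~$R$ by the standard rotation, with moment map $u\circ\mu$.
The poles of~$R$ lie on the divisors of the two rays, where $u\circ\mu$ takes the values $\min_Pu$ and $\max_Pu$.
So $R$ has area $\max_Pu-\min_Pu$, and Lemma~\ref{lem:fiber} completes the proof.
\end{proof}

\section{Graph associahedra}\label{sec:graph}

We first recall the inequalities which define~$P_G$.
For connected graphs, Lemma~\ref{lem:extremal} then provides the input for both Proposition~\ref{prop:diamond} and Proposition~\ref{prop:summand}.
The general case is obtained by taking products.

\subsection{Defining inequalities}
For $S\subset V$ and $x\in\R^{n+1}$, put $x(S):=\sum_{i\in S}x_i$.
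We abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ to $S+i$ and $S-i$, so that $k_i=b(V)-b(V-i)$.
By \cite[Proposition~3.12]{FS} or \cite[Proposition~6.3]{Postnikov},
\begin{equation}\label{eq:P}
    P_G=\{x\mid x(V)=b(V),\ \ x(S)\geq b(S)\text{ for }\emptyset\neq S\subsetneq V\}.
\end{equation}
Taking $S=\{i\}$ and $S=V-i$, we see that
\begin{equation}\label{eq:range}
    1\leq x_i\leq k_i\quad\text{on }P_G.
\end{equation}

\subsection{Connected graphs}
In this subsection $G$ is connected and $n\geq1$.
Then $P_G$ has dimension~$n$, its lattice is $\Lambda=\{x\in\Z^{n+1}\mid x(V)=0\}$, and every $k_i$ exceeds~$1$.

\begin{lemma}\label{lem:extremal}
There are a vertex~$v$ and a real number~$a$ with $1\leq a\leq k_v$ such that $V-v$ is connected and
\begin{equation}\label{eq:linear}
    b(S)\leq1+a(|S|-1)\quad\text{for }\emptyset\neq S\subsetneq V,
\end{equation}
with equality for $S=V-v$.
\end{lemma}

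\begin{proof}
If $n=1$, take $a=1$ and either vertex.
Otherwise, let $a$ be the maximum of $(b(S)-1)/(|S|-1)$ over the proper subsets~$S$ with $|S|\geq2$, and let $W$ attain it.
Then \eqref{eq:linear} holds, with equality for~$W$.
Taking $S$ to be an edge shows that $a\geq2$.
The set~$W$ is connected, since splitting it into two nonempty parts with no edge between them would give $b(W)\leq2+a(|W|-2)<1+a(|W|-1)$.

Choose adjacent vertices $t\in W$ and $v\notin W$.
The map $I\mapsto I+v$ injects the connected subsets of~$W$ containing~$t$ into the connected subsets of $W+v$ containing~$v$, and it misses~$\{v\}$.
Therefore
\begin{equation}\label{eq:step}
    b(W+v)-b(W)>b(W)-b(W-t)\geq a,
\end{equation}
where the second inequality is~\eqref{eq:linear} for $W-t$ together with the equality for~$W$.
It follows that $b(W+v)>1+a|W|$.
By~\eqref{eq:linear}, the set $W+v$ cannot be proper.
So $W=V-v$, and \eqref{eq:step} says that $k_v>a$.
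\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for connected~$G$]
Take $v$ and~$a$ from Lemma~\ref{lem:extremal}.
For each $i\neq v$, consider the segment
\[
    L_i:=\{x\mid x_i+x_v=k_v+1,\ \ x_i,x_v\geq1,\ \ x_j=a\text{ for }j\neq i,v\}.
\]
Let $x\in L_i$.
The equality in Lemma~\ref{lem:extremal} gives
\[
    x(V)=k_v+1+a(n-1)=k_v+b(V-v)=b(V).
\]
For $\emptyset\neq S\subsetneq V$ we have $x(S)\geq1+a(|S|-1)$.
Indeed, this follows from $x_i,x_v,a\geq1$ if $S$ contains at most one of $i$ and~$v$, and from $k_v\geq a$ if it contains both.
By \eqref{eq:linear} and~\eqref{eq:P}, we conclude that $L_i\subset P_G$.

The segment $L_i$ is a translate of $[0,(k_v-1)(e_i-e_v)]$, and the vectors $e_i-e_v$ form a basis of~$\Lambda$.
Since $1\leq a\leq k_v$, every $L_i$ contains the point with $x_v=k_v+1-a$ and all other coordinates equal to~$a$.
Proposition~\ref{prop:diamond} now gives $w(M_G,\omega_G)\geq k_v-1$.

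Since $V-v$ is connected, the standard $(n-1)$-simplex $\Delta_{V-v}$ is one of the summands in~\eqref{eq:sum}.
The function $u=x_v$ is constant on it and is primitive on~$\Lambda$.
Proposition~\ref{prop:summand} and~\eqref{eq:range} give $w(M_G,\omega_G)\leq k_v-1$.

Finally, one endpoint of~$L_i$ has $x_i=k_v$, so $k_v\leq k_i$ by~\eqref{eq:range}.
Thus $k_v$ is the minimum in~\eqref{eq:main}.
\end{proof}

\subsection{Arbitrary graphs}
We may assume that $G$ has an edge.
An isolated vertex only translates~$P_G$, and the isolated vertices are those with $k_i=1$, so we may delete them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_1,\dots,G_s$ be the components of~$G$.
By~\eqref{eq:sum} we have $P_G=\prod_jP_{G_j}$, and hence $M_G=\prod_jM_{G_j}$.
Each $k_i$ can be computed in the component of~$i$.
By the connected case, the right side of~\eqref{eq:main} is therefore $\rho:=\min_jw(M_{G_j})$, and we may assume that $\rho=w(M_{G_1})$.

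A product of balls of radius~$r$ contains the ball of radius~$r$, so $w(M_G)\geq\rho$.
For the reverse inequality, let $V_1$ be the vertex set of~$G_1$, and let $v\in V_1$ be given by Lemma~\ref{lem:extremal}.
Proposition~\ref{prop:summand} applies to $u=x_v$ and $Q=\Delta_{V_1-v}\times\prod_{j\geq2}P_{G_j}$, and gives $w(M_G)\leq k_v-1=\rho$.
\end{proof}

\begin{remark}
The argument also recovers the equality $w(M_G\times\R^{2m})=w(M_G)$ of~\cite{CH}, for $G$ with at least one edge.
An embedded closed ball in $M_G\times\R^{2m}$ embeds in $M_G\times T^{2m}$ for a sufficiently large flat K\"ahler torus, and Lemma~\ref{lem:fiber} applies to $\varphi\times\mathrm{id}$.
The opposite inequality is again the inclusion of a ball in a product of balls.
\end{remark}

\begin{remark}
The first inequality in~\eqref{eq:step} uses an edge leaving~$W$, and this is the step which is special to graphs.
For general nestohedra, the analog of~\eqref{eq:main} is false~\cite{CH}; the correct formula is \cite[Corollary~1.2]{Ito26}.
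\end{remark}

\end{document}
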